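\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal dimension reduction in small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distortion needed to remove $k$ dimensions from a set of $n$ points in Euclidean space. For $1\le k\le n/2$, every such set embeds in $\R^{n-1-k}$ with distortion $1+O(\sqrt k/n)$, and this is optimal. Together with the recent solution of the Larsen--Nelson conjecture, this gives the order of the optimal Johnson--Lindenstrauss error in every target dimension from $C\log n$ to $n-2$. We find the sharp leading constant for $k=1,2,3,7,23$, and for $k\to\infty$ with $k\le n^{1/200}$. We also solve the Bateman--Erd\H{o}s minimum diameter problem for $d+3$, $d+4$, $d+8$ and $d+24$ points in $\R^d$, each for an arithmetic progression of dimensions $d$.
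\end{abstract}

\maketitle

\section{Introduction and main results}

Representing a finite Euclidean set in fewer dimensions, while nearly preserving its distances, is a basic task in metric geometry, coding theory and the design of algorithms. Any $n$ points fit isometrically in $\R^{n-1}$. In this article we find the cost of going below that dimension, in the range where at most half of the dimensions are removed. For the regular simplex this is a classical extremal problem, of which we obtain new exact solutions.

For distinct points $p_1,\dots,p_n$ of a Euclidean space write $D_{ij}:=|p_i-p_j|^2$. The \emph{distortion} of an injective map $p_i\mapsto p_i'$ is the largest of the ratios $|p_i'-p_j'|/|p_i-p_j|$ divided by the smallest. Let $c_d(X)$ be the least distortion of a map from $X$ to $\R^d$, and put
\[
\Delta(n,d):=\sup_{|X|=n}c_d(X),\qquad
\rho(n,d):=\min_{p_1,\dots,p_n\in\R^d}
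\frac{\max_{i\ne j}|p_i-p_j|}{\min_{i\ne j}|p_i-p_j|},
\]
where $X$ runs over Euclidean sets. Since $\rho(n,d)$ is the value of $c_d$ for the regular simplex, $\rho\le\Delta$. Throughout, $d\ge1$, and
\[
k:=n-1-d\ge1
\]
is called the \emph{codimension}. The letter $C$ denotes absolute constants, and $\asymp$ means equality up to absolute constant factors.

The study of $\Delta$ began with the lemma of Johnson and Lindenstrauss \cite{JL}. For $0<\varepsilon<1/2$, the least dimension in which all $n$-point Euclidean sets embed with distortion $1+\varepsilon$ is now known to be
\begin{equation}\label{LN}
\asymp\min\{n-1,\ \varepsilon^{-2}\log(2+\varepsilon^2n)\}.
\end{equation}
The lower bound is due to Larsen and Nelson \cite{LN} and to Alon and Klartag \cite{AK}. The upper bound, conjectured in \cite{LN}, was proved by Jain \cite{J}. Because \eqref{LN} fixes the dimension only up to a constant factor, it does not determine the order of $\Delta-1$ when $k=o(n)$. There it gives $O(n^{-1/2})$, however small $k$ is. A random orthogonal projection gives $O((\sqrt{k\log n}+\log n)/n)$. We shall see that neither bound has the right order anywhere in this range.

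The problem of finding $\rho$ goes back to Bateman and Erd\H{o}s \cite{BE}, who treated small planar sets. Sch\"utte \cite{Sch} solved it for $d+2$ points in $\R^d$; other proofs were given by Schoenberg \cite{Sb}, Seidel \cite{Se} and B\'ar\'any \cite{Ba}. Recent numerical work is reported in \cite[Problem 6.50]{GGTW}. We know of no earlier exact solution in infinitely many dimensions for any fixed $k\ge2$. The closest work is that of Bukh and Cox \cite{BC} on the different problem of packing $d+k$ lines in $\R^d$. Our first theorem, the diameter theorem, carries their method over to distances. Set
\[
a_k:=\frac{k(k+1)}{2+(k-1)\sqrt{k+2}}.
\]
Thus $a_1=1$, $a_2=3/2$, $a_3=3(\sqrt5-1)/2$, $a_7=14/5$ and $a_{23}=69/14$.

\begin{definition}
Unit vectors $g_1,\dots,g_n\in\R^k$, with repetitions allowed, form an \emph{even system} if they lie on $k(k+1)/2$ equiangular lines, with the same number of vectors on each line.
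\end{definition}

Such sets of lines are known to exist for $k=1,2,3,7,23$.

\begin{theorem}\label{diameter}
For all $d,k\ge1$ we have $\rho(n,d)\ge1+\sqrt k/n$ and
\begin{equation}\label{rho}
\rho(n,d)^{-2}\le 1-\frac{2a_k}{n}.
\end{equation}
Equality holds in \eqref{rho} if and only if there is an even system $g_1,\dots,g_n\in\R^k$ with sum zero. In that case the optimal configurations of diameter $1$ are exactly those given, for such a system and $i\ne j$, by
\[
D_{ij}=\begin{cases}1,& g_i\cdot g_j>0,\\ 1-2a_k/n,& g_i\cdot g_j<0.\end{cases}
\]
\end{theorem}

\begin{corollary}
Any $d+3$ points in $\R^d$ with mutual distances at least $1$ have diameter at least $\sqrt{(d+3)/d}$. The bound is attained if and only if $3\mid d$, and then by exactly $\lfloor(d+3)/6\rfloor+1$ configurations up to isometry.
\end{corollary}

\begin{proof}
Three equiangular lines in the plane are spanned by unit vectors $v_1,v_2,v_3$ with sum zero. An even system requires $3\mid n$. It has sum zero exactly when the number of copies of $v_a$ minus the number of copies of $-v_a$ is a number $h$ independent of $a$. Up to a global sign, $h$ is one of the nonnegative integers $n/3,n/3-2,\dots$. Different values give different configurations, because $\sum_{i,j}\operatorname{sign}(g_i\cdot g_j)=-3h^2$.
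\end{proof}

The choice $h=n/3$ gives three mutually orthogonal regular simplices. For $d=3$ the two solutions are the octahedron and the triangular prism.

\begin{example}
Unit vectors along the six diagonals of the icosahedron are independent over $\mathbb Q$, so for $k=3$ equality holds in \eqref{rho} exactly when $12\mid n$. The $28$ permutations of $(3,3,-1,\dots,-1)\in\R^8$ have sum zero, so for $k=7$ it holds exactly when $28\mid n$. For $k=23$, taking both directions on each of the $276$ lines gives equality whenever $552\mid n$. The respective values of $\rho^2$ are
\[
\frac{n}{n+3-3\sqrt5},\qquad \frac{5n}{5n-28},\qquad \frac{7n}{7n-69}.
\]
\end{example}

Our main results concern arbitrary point sets. The first is the distortion theorem.

\begin{theorem}\label{distortion}
If $1\le k\le n/2$, then
\[
1+\frac{\sqrt k}{n}\le\Delta(n,d)\le 1+C\,\frac{\sqrt k}{n}.
\]
\end{theorem}

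With \eqref{LN}, it gives one formula for the whole range of small distortion.

\begin{corollary}\label{all}
If $C\log n\le d\le n-2$, then
\[
\Delta(n,d)-1\asymp\sqrt{\frac1d\,\log\frac{n-1}{d}}.
\]
\end{corollary}

\begin{proof}
For $k\le n/2$ this is Theorem \ref{distortion}. For $k>n/2$ put $\varepsilon=t\sqrt{\log(2+n/d)/d}$ in \eqref{LN}. A large constant $t$ gives the upper bound. A small constant $t$ gives the lower bound once $n/d$ is large enough. For bounded $n/d$ the lower bound follows from Theorem \ref{diameter}.
\end{proof}

In the following cases we also find the leading constant, and it is attained by the regular simplex.

\begin{theorem}\label{sharp}
{\rm(i)} $\Delta(n,n-2)=\rho(n,n-2)$ for every $n\ge3$.

{\rm(ii)} If $k\in\{1,2,3,7,23\}$ and $n\to\infty$, then both $\Delta(n,d)$ and $\rho(n,d)$ equal $1+(a_k+o(1))/n$.

{\rm(iii)} If $k\to\infty$ and $k\le n^{1/200}$, then both equal $1+(1+o(1))\sqrt k/n$.
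\end{theorem}

The exponent $1/200$ has not been optimized, but our proof does not reach the following statement.

\begin{conjecture}
Theorem \ref{sharp}{\rm(iii)} holds whenever $k\to\infty$ and $k=o(n)$.
\end{conjecture}

For the upper bounds we minimize a quadratic energy over configurations of small distortion. If a minimizer has too large a dimension, its equilibrium stress has small rank. We choose the energy so that this is impossible. Section 2 proves Theorems \ref{diameter} and \ref{distortion}. Section 3 contains three lemmas which remove the loss of a constant factor, and Section 4 deduces Theorem \ref{sharp}.

\section{Proofs of the diameter and distortion theorems}

We write $[N]=\{1,\dots,N\}$, $\one$ for the all-ones vector, $J=\one\one^T$, and $\ip AB=\sum_{i,j} A_{ij}B_{ij}$. For a matrix $W$ and a set $E$ of index pairs, put $|W|(E):=\sum_{(i,j)\in E}|W_{ij}|$. We use Schoenberg's criterion: a symmetric matrix with zero diagonal is the matrix of squared distances of points in $\R^d$ if and only if its quadratic form on $\one^\perp$ is negative semidefinite of rank at most $d$.

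We also need the following inequality of Bukh and Cox \cite{BC}. If $g_1,\dots,g_n\in\R^k$ satisfy $\sum g_ig_i^T=(n/k)I$, then
\begin{equation}\label{BC}
\sum_{i,j}|g_i\cdot g_j|\le n^2/a_k,
\end{equation}
with equality exactly for even systems. Every even system satisfies the hypothesis, and the cosine of the angle between its lines is $\alpha=1/\sqrt{k+2}$.

\begin{proof}[Proof of Theorem \ref{diameter}]
Take $n$ points in $\R^d$ whose largest and smallest squared distances are $1$ and $1-\tau$. As $n\ge d+2$, we have $\tau>0$, and we may write
\begin{equation}\label{DB}
D=(1-\tau/2)J+(\tau/2)B-I,\qquad |B_{ij}|\le1,\quad B_{ii}=1.
\end{equation}
Let $Q$ be the orthogonal projection onto a $k$-dimensional space of affine dependencies of the points. Then $\ip QD=\ip QJ=0$, so
\begin{equation}\label{trace}
k=\frac\tau2\ip QB\le\frac\tau2\sum_{i,j}|Q_{ij}|.
\end{equation}
By Cauchy--Schwarz the last sum is at most $n\sqrt k$. Hence $(1-\tau)^{-1/2}\ge1+\tau/2\ge1+\sqrt k/n$.

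Now write $Q_{ij}=(k/n)\,g_i\cdot g_j$ with $g_i\in\R^k$. Then $\sum g_ig_i^T=(n/k)I$ and $\sum g_i=0$. From \eqref{BC} and \eqref{trace} we get $\tau\ge2a_k/n$, which is \eqref{rho}. Equality forces an even system and $B_{ij}=\operatorname{sign}(g_i\cdot g_j)$.

Conversely, take any even system and define $Q$ and $B$ by these formulas. Put $\nu=k(k+1)/2$. Let $\Pi_{ij}=(\nu/n)\,g_i\cdot g_j$ if $g_i=\pm g_j$, and $\Pi_{ij}=0$ otherwise. Then $\Pi$ is an orthogonal projection, $\Pi Q=Q$, and
\begin{equation}\label{Bspec}
B=\frac{n}{k\alpha}\,Q-\Big(\frac1\alpha-1\Big)\frac n\nu\,\Pi.
\end{equation}
So $B$ acts on the range of $Q$ as the scalar $\ip BQ/k=n/a_k$, and its other eigenvalues are nonpositive. Suppose that $\sum g_i=0$, and define $D$ by \eqref{DB} with $\tau=2a_k/n$, which is less than $1$ by \eqref{rho}. On $\one^\perp$ the form $-D$ equals $I-(a_k/n)B$. It is positive semidefinite and vanishes on the range of $Q$, which lies in $\one^\perp$. Thus $D$ is realized in $\R^{n-1-k}$.
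\end{proof}

For general sets we pass to a question about Gram matrices.

\begin{definition}
Let $G$ be a positive definite $N\times N$ matrix with unit diagonal. Let $F\subset[N]^2$ be a symmetric set containing the diagonal, and $F^c$ its complement. The pair $(G,F)$ is \emph{$(\theta,k)$-reducible} if there is $G'\succeq0$ of rank at most $N-k$ with $G'=G$ on $F$ and $|G'_{ij}-G_{ij}|\le\theta$ on $F^c$.
\end{definition}

Lowering the rank by minimizing a linear functional is an idea of Barvinok \cite{Bv}. The multiplier $\Omega_1$ below plays the role of an equilibrium stress. The bound on the rank of a stress by the codimension is familiar from rigidity theory \cite{Co} and from energy minimization \cite{Dr}.

\begin{lemma}\label{stress}
Suppose that $(G,F)$ is not $(\theta,k)$-reducible. Then for every $\Omega_0\succeq0$ there is $\Omega_1\succeq0$ of rank less than $k$ such that $W=\Omega_0-\Omega_1$ satisfies
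\[
\theta\,|W|(F^c)\le\ip GW\le\ip G{\Omega_0}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the box of symmetric matrices which agree with $G$ on $F$ and are within $\theta$ of it elsewhere. Let $G'$ minimize $\ip{\Omega_0}{\cdot}$ over the positive semidefinite members of $\mathcal K$. The point $G\in\mathcal K$ is interior to the positive semidefinite cone, so Slater's condition holds. Hence there is $\Omega_1\succeq0$ with $\ip{\Omega_1}{G'}=0$ such that $G'$ minimizes $\ip W\cdot$ over all of $\mathcal K$. The range of $\Omega_1$ lies in $\ker G'$, whose dimension is less than $k$. Finally,
\[
0\le\ip{\Omega_0}{G'}=\ip W{G'}=\ip WG-\theta\,|W|(F^c),
\]
and $\ip G{\Omega_1}\ge0$.
\end{proof}

The next lemma deals with sets whose distances have many different scales.

\begin{lemma}\label{flat}
Let $0<\gamma\le1/2$ and $0<\eta<1$, and let $p_1,\dots,p_n$ be affinely independent. There is a nonempty $T\subset[n]$ with $|T|\le21/(\gamma\eta)^2$ and the following property. If $r_i$ is the distance from $p_i$ to the affine hull of $\{p_a:a\in T\}$, then at most $\eta n^2$ ordered pairs $i\ne j$ satisfy
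\begin{equation}\label{bad}
D_{ij}<2(1-\gamma)r_ir_j.
\end{equation}
\end{lemma}

\begin{proof}
Choose $i,j,b_1,b_2,\dots$ independently and uniformly from $[n]$. Let $r_t(i)$ be the distance from $p_i$ to the affine hull $E_t$ of $p_{b_1},\dots,p_{b_t}$. Put $\psi_t(i,j)=r_t(i)r_t(j)/D_{ij}$ for $i\ne j$, and $\psi_t(i,i)=0$. These quantities are nonincreasing in $t$.

By symmetry, $p_j$ is strictly closer to $p_i$ than all of $p_{b_1},\dots,p_{b_t}$ with probability at most $1/(t+1)$. Otherwise $r_t(i)^2\le D_{ij}$. The same holds with $i,j$ interchanged, so $\Pr(\psi_t>1)\le\eta/2$ for $t\ge t_0:=\lceil4/\eta\rceil$.

Suppose that $t\ge t_0$ and $\Pr(\psi_t>1/(2-2\gamma))>\eta$. Call a pair \emph{critical} if $1/(2-2\gamma)<\psi_t\le1$. Then $(i,j)$ is critical with probability at least $\eta/2$. Conditioning on $i,b_1,\dots,b_t$ and using Cauchy--Schwarz, we see that $(i,j)$ and $(i,b_{t+1})$ are both critical with probability at least $\eta^2/4$.

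On this event let $b=b_{t+1}$, and let $\varphi$ be the angle between the components of $p_i$ and $p_b$ normal to $E_t$. Since $D_{ib}\ge2r_t(i)r_t(b)(1-\cos\varphi)$, we have $\cos\varphi>\gamma$. Therefore
\[
r_{t+1}(i)=r_t(i)\sin\varphi\le(1-\gamma^2/2)\,r_t(i),
\]
and $\psi_{t+1}(i,j)\le\psi_t(i,j)-\gamma^2/4$. So the expectation of $\min(\psi_t,1)$ drops by at least $(\gamma\eta)^2/16$ at this step.

This can happen at most $16/(\gamma\eta)^2$ times. Hence $\Pr(\psi_t>1/(2-2\gamma))\le\eta$ for some $t$ with $t_0\le t\le21/(\gamma\eta)^2$. A suitable choice of $T=\{b_1,\dots,b_t\}$ proves the lemma.
\end{proof}

In the setting of Lemma \ref{flat}, write $p_i=q_i+r_iv_i$ for $i\notin T$, where $q_i$ lies in the affine hull and $v_i$ is a unit normal to it. The $N=n-|T|$ vectors $v_i$ are linearly independent. Let $G$ be their Gram matrix, and let $F$ consist of the diagonal and the pairs satisfying \eqref{bad}. Then $|F|\le\eta n^2+n$.

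Suppose that $(G,F)$ is $(\theta,k)$-reducible. Replace the $v_i$ by unit vectors in $\R^{N-k}$ with Gram matrix $G'$. The new points lie in dimension $|T|-1+N-k=d$. Only the squared distances indexed by $F^c$ change, each by at most $2r_ir_j\theta\le\theta D_{ij}/(1-\gamma)$. Thus
\begin{equation}\label{transfer}
c_d(X)\le\sqrt{\frac{1+\varepsilon}{1-\varepsilon}},\qquad\text{provided that }\ \varepsilon:=\frac{\theta}{1-\gamma}<1.
\end{equation}
Every $n$-point set becomes affinely independent after a perturbation of distortion arbitrarily close to $1$. It therefore suffices to consider such sets when bounding $\Delta$.

\begin{proof}[Proof of Theorem \ref{distortion}]
The lower bound is part of Theorem \ref{diameter}. Projection onto a random line shows that $\Delta(n,1)<\infty$, so we may assume that $n$ is large. For $n/300<k\le n/2$ the upper bound follows from \eqref{LN} with $\varepsilon=C/\sqrt n$. Let now $k\le n/300$, and put $m=128k$.

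There is an $m\times m$ matrix $R$ with entries $\pm1$ such that
\begin{itemize}
\item[(a)] its operator norm is at most $6\sqrt m$;
\item[(b)] every real matrix of rank at most $k$ differs from $R$ by at least $1$ in at least $m^2/4$ entries.
\end{itemize}
Indeed, choose $R$ at random. Hoeffding's inequality, applied on two $1/4$-nets of the unit sphere, shows that (a) fails with probability at most $81^me^{-9m/2}<e^{-m/10}$.

For (b) we count sign patterns as in \cite{AFR}. By Warren's theorem \cite{W}, $M$ quadratic polynomials in $L\le M$ variables take at most $(8eM/L)^L$ sign patterns without zeros. With $M=m^2$ and $L=2mk$, matrices of rank at most $k$ have at most $(512e)^{m^2/64}<e^{0.114m^2}$ such patterns. If a matrix violates (b), so does a small perturbation of rank at most $k$ without zero entries. Then $R$ differs from one of these patterns in fewer than $m^2/4$ places. For each pattern this has probability at most $e^{-m^2/8}$. So (a) and (b) hold together with positive probability.

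Apply Lemma \ref{flat} with $\gamma=1/2$ and $\eta=1/100$. For large $n$ the resulting pair $(G,F)$ has $N\ge n/2$, $N\ge2m$ and $|F|\le N^2/64$. We claim that it is $(\theta,k)$-reducible for $\theta=4400\sqrt k/N$. By \eqref{transfer} this will finish the proof.

Choose $2m$ disjoint classes of indices, each of size $s=\lfloor N/(2m)\rfloor\ge N/(4m)$, and let $\phi(i)$ denote the class of $i$. By (a),
\[
S:=\begin{pmatrix}6\sqrt m\,I&R\\R^T&6\sqrt m\,I\end{pmatrix}\succeq0.
\]
For signs $\sigma_i$ put $(\Omega_0)_{ij}=\sigma_i\sigma_jS_{\phi(i)\phi(j)}$, with zero rows and columns at the unused indices. Then $\Omega_0\succeq0$. By averaging, we can choose the signs so that $\ip G{\Omega_0}\le\operatorname{tr}\Omega_0\le6\sqrt m\,N$.

If the claim fails, take $\Omega_1$ and $W$ from Lemma \ref{stress}. Pick one index from each class, and use the first $m$ as rows and the last $m$ as columns. Up to the signs $\sigma_i$, this submatrix of $\Omega_0$ is $R$, while that of $\Omega_1$ has rank less than $k$. By (b), $|W_{ij}|\ge1$ for at least a quarter of its entries. Averaging over the choices and using symmetry, we find that $|W_{ij}|\ge1$ for at least $(ms)^2/2\ge N^2/32$ ordered pairs. At least $N^2/64$ of them lie outside $F$. Lemma \ref{stress} now gives
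\[
\theta N^2/64\le6\sqrt{128k}\,N,
\]
contrary to the choice of $\theta$.
\end{proof}

\section{Three auxiliary lemmas}

To obtain sharp constants we replace the random matrix $R$ by an extremal one. Matrices of the following kind are used in \cite{BC} to lower the rank of the identity. Here they are applied to an arbitrary $G$.

\begin{definition}
A \emph{$k$-pattern} is a symmetric $m\times m$ matrix $B$ with entries in $[-1,1]$ whose largest eigenvalue $\mu$ is positive and has multiplicity at least $k$. Its \emph{cost} is $\beta=m/\mu$.
\end{definition}

Throughout this section we fix a $k$-pattern $B$ and a number $0<\gamma<1/4$, and set
\begin{equation}\label{constants}
c=\frac{\gamma}{48k^3},\qquad
\ell=\Big\lceil\frac{11k}{c^2}\Big\rceil,\qquad
K=\Big\lceil\frac{2k^2\ell^2}{c}\Big\rceil,\qquad
\delta=\frac cK.
\end{equation}
We consider a pair $(G,F)$ of size $N$ such that
\begin{equation}\label{hyp}
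3m^2\le\gamma N,\qquad |F|\le\delta^4N^2,
\end{equation}
and we put
\[
\theta_0=\frac{\beta}{(1-2\gamma)N},\qquad\theta=\frac{\theta_0}{1-\gamma}.
\]
We write $F(j)=\{i:(i,j)\in F\}$ and $\|y\|_A=\sum_{i\in A}|y(i)|$.

The first lemma lowers the rank while ignoring $F$. It uses a theorem of Ball and Prodromou \cite{BP}: for every subspace $L\subset\R^s$ there is a random vector $u\in L\cap[-1,1]^s$ such that $\mathbb E\,uu^T$ dominates the identity on $L$.

\begin{lemma}\label{exact}
If $A\subset[N]$ and $|A|\ge(1-\gamma)N$, there is a symmetric matrix $Z$ supported on $A^2$, with $|Z_{ij}|\le\theta_0$, such that $G-Z\succeq0$ and $\dim\ker(G-Z)\ge k$.
\end{lemma}

\begin{proof}
Choose disjoint sets $I_1,\dots,I_m\subset A$ of size $s=\lfloor|A|/m\rfloor$. By \eqref{hyp}, $s-2m\ge(1-2\gamma)N/m$. We construct vectors $u_a\in[-1,1]^N$, supported on $I_a$, such that $U=(u_1,\dots,u_m)$ satisfies
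\begin{equation}\label{orth}
U^TG^{-1}U=(s-2m)I.
\end{equation}
Given $u_1,\dots,u_{a-1}$, let $L$ be the space of vectors supported on $I_a$ and orthogonal to all $G^{-1}u_b$ with $b<a$. It has an orthonormal basis $\xi_1,\dots,\xi_r$ with $r\ge s-m$. Since $G$ has unit diagonal, $\sum_t\xi_t^TG\xi_t\le s$. Therefore
\[
\sum_t\xi_t^TG^{-1}\xi_t\ge\sum_t\frac1{\xi_t^TG\xi_t}\ge\frac{r^2}{s}\ge s-2m.
\]
By the Ball--Prodromou theorem, some $u\in L\cap[-1,1]^N$ has $u^TG^{-1}u\ge s-2m$. Scaling it down gives $u_a$.

Put $Z=UBU^T/(\mu(s-2m))$. Its entries are at most $\theta_0$ in absolute value. By \eqref{orth}, the matrices $G^{-1/2}ZG^{-1/2}$ and $B/\mu$ have the same nonzero eigenvalues, with multiplicities. The lemma follows.
\end{proof}

We cannot simply delete the entries of $Z$ on $F$, because $G$ may have arbitrarily small eigenvalues. The second lemma shows that any obstruction yields a vector of low energy with substantial mass on few coordinates. Let
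\[
A_1:=\{j:|F(j)|\le\delta^2N\}.
\]
By \eqref{hyp}, $|A_1|\ge(1-\delta^2)N$.

\begin{lemma}\label{spike}
Suppose that $(G,F)$ is not $(\theta,k)$-reducible. For every $A\subset A_1$ with $|A|\ge(1-\gamma)N$ there are $H\subset A$, $j\in A$ and $y\in\R^N$ such that $|H|\le\delta N$ and
\[
y^TGy\le2\theta,\qquad \|y\|_H\ge2c,\qquad\|y\|_A\le1,\qquad\|y\|_{[N]\setminus F(j)}\le1/c.
\]
\end{lemma}

\begin{proof}
Take $Z$ from Lemma \ref{exact} and a $k$-dimensional space $V\subset\ker(G-Z)$. If $x\in V$ vanishes on $A$, then $Gx=Zx=0$, so $x=0$. Thus $\|\cdot\|_A$ is a norm on $V$. By Auerbach's lemma and the Hahn--Banach theorem, there are $x_1,\dots,x_k\in V$ with $\|x_t\|_A=1$, and vectors $f_1,\dots,f_k\in[-1,1]^N$ supported on $A$, such that $(f_s\cdot x_t)=I_k$.

Apply Lemma \ref{stress} to $\Omega_0=\sum_t x_tx_t^T$. Since $\ip{G-Z}{\Omega_0}=0$ and $\ip{G-Z}{\Omega_1}\ge0$,
\begin{equation}\label{compare}
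\theta\,|W|(F^c)\le\ip GW\le\ip ZW\le\theta_0\,|W|(A^2).
\end{equation}

We next bound $|W|(A^2)$ from below. The matrix $(f_s^TWf_t)$ is $I_k$ minus a singular matrix. Its operator norm is at least $1$, so it has an entry of absolute value at least $1/k$. Hence $|W|(A^2)\ge1/k$. For $\Omega:=\Omega_0+\Omega_1=2\Omega_0-W$ this gives
\[
|\Omega|(A^2)\le2k+|W|(A^2)\le3k^2\,|W|(A^2).
\]
Put $w_i=\sqrt{\Omega_{ii}}$, and write $\Omega_{ij}=w_iw_j\,\xi_i\cdot\xi_j$ with unit vectors $\xi_i\in\R^{2k}$. Then
\[
|\Omega|(A^2)\ge\sum_{i,j\in A}w_iw_j(\xi_i\cdot\xi_j)^2
=\operatorname{tr}\Big[\Big(\sum_{i\in A}w_i\xi_i\xi_i^T\Big)^2\Big]
\ge\frac1{2k}\Big(\sum_{i\in A}w_i\Big)^2.
\]
Thus $|W|(A^2)\ge(\sum_Aw_i)^2/(6k^3)$. This inequality and \eqref{compare} are homogeneous, so we may rescale $\Omega_0$ and $\Omega_1$ by a common factor to have $\sum_Aw_i=1$.

By Cauchy--Schwarz, both $|W_{ij}|$ and $|(\Omega_0)_{ij}|$ are at most $w_iw_j$. From \eqref{compare} we obtain
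\begin{equation}\label{masses}
|W|(F^c)\le1,\qquad |W|(F\cap A^2)\ge\gamma\,|W|(A^2)\ge8c,
\end{equation}
and also
\begin{equation}\label{energies}
\ip G{\Omega_1}\le\ip G{\Omega_0}=\ip Z{\Omega_0}\le\theta.
\end{equation}

Let $H=\{i\in A:w_i>1/(\delta N)\}$, so that $|H|\le\delta N$. As $A\subset A_1$, the pairs $(i,j)\in F\cap A^2$ with $i\notin H$ contribute at most $\delta^2N/(\delta N)=\delta\le 4c$ to $|W|(F\cap A^2)$. Hence $|W|(H\times A)\ge4c$.

Choose $j\in A$ with probability $w_j$, and let $y=We_j/w_j$, where $e_j$ is the $j$-th coordinate vector. We always have $\|y\|_H\le\|y\|_A\le1$. Since $\mathbb E\|y\|_H\ge4c$, the inequality $\|y\|_H\ge2c$ holds with probability at least $2c$. By \eqref{masses} and Markov's inequality, $\|y\|_{[N]\setminus F(j)}>1/c$ has probability at most $c$. So some $j$ satisfies all three norm conditions.

Finally, for $P\succeq0$ we have $P^{1/2}GP^{1/2}\preceq\ip GP I$, and so $e_j^TPGPe_j\le P_{jj}\ip GP$. Applying this to $\Omega_0$ and $\Omega_1$ and using \eqref{energies}, we get
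\[
y^TGy\le2\theta\,\frac{(\Omega_0)_{jj}+(\Omega_1)_{jj}}{w_j^2}=2\theta.\qedhere
\]
\end{proof}

The third lemma combines many of these vectors into an energy which contradicts Lemma \ref{stress}.

\begin{lemma}\label{reducible}
Under the assumptions \eqref{hyp}, the pair $(G,F)$ is $(\theta,k)$-reducible.
\end{lemma}

\begin{proof}
Suppose not. For $a=1,\dots,K$, apply Lemma \ref{spike} to $A_a$ to obtain $H_a,j_a,y_a$, and put
\[
A_{a+1}=\{j\in A_a\setminus H_a:\ \|y_a\|_{H_a\cap F(j)}\le\delta\}.
\]
Since $\sum_j\|y_a\|_{H_a\cap F(j)}\le\delta^2N$, each step removes at most $2\delta N$ indices. Thus $|A_a|\ge(1-2K\delta)N\ge(1-\gamma)N$ for $a\le K$, and the construction is possible.

The sets $H_a':=H_a\setminus\bigcup_{b>a}F(j_b)$ are disjoint, and
\begin{equation}\label{blocks}
c=2c-K\delta\le\|y_a\|_{H_a'}\le1,\qquad
\sum_{a:\,a\ne b}\|y_b\|_{H_a'}\le\frac1c+1\le\frac2c.
\end{equation}
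For the second estimate, note that $H_a'$ misses $F(j_b)$ when $a<b$, and lies in $A_b$ when $a>b$.

For a random set $\Lambda\subset[K]$ of size $k\ell$, the expected sum of $\|y_b\|_{H_a'}$ over distinct $a,b\in\Lambda$ is at most $(k\ell/K)^2\cdot2K/c\le1$. Fix a set $\Lambda$ for which this sum is at most $1$, and split it into sets $\Lambda_1,\dots,\Lambda_k$ of size $\ell$. By averaging, choose signs $\sigma_a$ so that
\[
z_t:=\sum_{a\in\Lambda_t}\sigma_ay_a\quad\text{satisfies}\quad z_t^TGz_t\le2\ell\theta\qquad(t=1,\dots,k).
\]
Define $\zeta_t$ by the same sum, with each $y_a$ replaced by zero outside $H_a'$. Let $S=\bigcup_{a\in\Lambda}H_a'$. The vectors $\zeta_t$ have disjoint supports in $S$, and
\[
c\ell\le\|\zeta_t\|_S\le\ell,\qquad\sum_t\|z_t-\zeta_t\|_S\le1.
\]

Apply Lemma \ref{stress} to $\Omega_0=\sum_t z_tz_t^T$. It gives $\Omega_1$ of rank less than $k$ with $|\Omega_0-\Omega_1|(F^c)\le2k\ell$. Replacing each $z_t$ by $\zeta_t$ changes the entries of $\Omega_0$ on $S^2$ by at most $2\ell+1$ in total. So $Y:=\sum_t\zeta_t\zeta_t^T-\Omega_1$ satisfies
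\begin{equation}\label{Y}
|Y|(S^2\setminus F)\le5k\ell.
\end{equation}
Put $\zeta=\sum_t\zeta_t$. We also have
\begin{equation}\label{frozen}
\sum_{(i,j)\in F}|\zeta(i)\zeta(j)|\le k\ell+(k\ell)^2\delta\le2k\ell.
\end{equation}
Indeed, each block $H_a'\times H_a'$ contributes at most $1$. For $a<b$ we have $H_b'\subset A_{a+1}$, so the block $H_a'\times H_b'$ and its transpose contribute at most $\delta$ each.

Choose indices $i_1,\dots,i_k,h_1,\dots,h_k$ independently, where $i_t$ and $h_t$ have distribution $|\zeta_t|/\|\zeta_t\|_S$. By \eqref{frozen}, some pair $(i_s,h_t)$ lies in $F$ with probability at most $2k\ell/(c\ell)^2\le2/11$. The $k\times k$ matrix
\[
M_{st}:=\frac{Y_{i_sh_t}}{\zeta(i_s)\zeta(h_t)}
\]
is $I_k$ minus a singular matrix, so $\sum_{s,t}|M_{st}|\ge1$. Together with \eqref{Y}, this gives
\[
\frac9{11}\le\mathbb E\sum_{s,t:\,(i_s,h_t)\notin F}|M_{st}|
\le\frac{|Y|(S^2\setminus F)}{(c\ell)^2}\le\frac{5k}{c^2\ell}\le\frac5{11},
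\]
a contradiction.
\end{proof}

\section{The sharp constants}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Put $\rho=\rho(n,n-2)$. Let $M$ be the matrix of squared distances of an optimal configuration, scaled so that its off-diagonal entries lie in $[1,\rho^2]$. Let $x\ne0$ be an affine dependency of that configuration, so that $x\perp\one$ and $x^TMx=0$.

Let $D$ be the matrix of squared distances of any $n$-point Euclidean set, and let $\circ$ denote the entrywise product. The average of $x^T(M\circ D)x$ over all labelings of the set is a multiple of $x^TMx$, and hence is zero. Fix a labeling for which it is nonnegative. The largest eigenvalue of the form
\[
D_t=(1-t)D+t\,M\circ D
\]
on $\one^\perp$ is nonpositive at $t=0$ and nonnegative at $t=1$, so it vanishes for some $t\in[0,1]$. This $D_t$ is realized in $\R^{n-2}$, and $1\le(D_t)_{ij}/D_{ij}\le\rho^2$ for $i\ne j$.

\smallskip
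(ii) and (iii). The lower bounds follow from Theorem \ref{diameter}. Since $\rho\le\Delta$, it remains to bound $\Delta$ from above. Fix $0<\gamma<1/4$. We first choose a $k$-pattern of size $m=O_\gamma(k)$.

In case (ii), the matrix \eqref{Bspec} of an even system with one vector on each line is a $k$-pattern of cost $\beta=a_k$.

In case (iii) we use the mutually unbiased bases of Wocjan and Beth \cite{WB}; patterns of the same asymptotic cost appear in \cite{BC}. Fix an integer $M$ with $M/(M-1)<1+\gamma$. Consider the numbers $s=2^a12^b$ with $a\ge0$ and $3^b\ge M$. Each is the order of a Hadamard matrix. Since $\log12/\log2$ is irrational, the ratio of consecutive numbers of this form tends to $1$. We may therefore choose $s\ge\sqrt k$ with $s=(1+o(1))\sqrt k$.

The ring $\mathcal R=\mathbb F_{2^{a+2b}}\times\mathbb F_{3^b}$ has $s$ elements and contains $M$ elements with invertible differences. For each such element $\lambda$, the lines $y=\lambda x+h$, $h\in\mathcal R$, partition $\mathcal R^2$. Placing the normalized rows of a Hadamard matrix on each of these lines gives an orthonormal basis of $\R^{s^2}$. Lines of different slopes meet in exactly one point, so vectors from different bases have inner product $\pm1/s$.

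The Gram matrix $\Gamma$ of all $Ms^2$ vectors has the eigenvalue $M$ with multiplicity $s^2$, and its other eigenvalues are zero. Hence $s(\Gamma-I)$ is a $k$-pattern. For large $k$ its cost is
\[
\beta=\frac{Ms}{M-1}\le(1+\gamma)\sqrt k.
\]

Now let $X$ be an affinely independent set of $n$ points. The constants \eqref{constants} satisfy $\ell=O_\gamma(k^7)$, $K=O_\gamma(k^{19})$ and $1/\delta=O_\gamma(k^{22})$. Apply Lemma \ref{flat} with $\eta=\delta^4/2$. In both cases $k\le n^{1/200}$ for large $n$, so
\[
|T|=O_\gamma(k^{176})=o(n),\qquad N=(1-o(1))n.
\]
Also $m^2=o(N)$ and $\delta^4n\to\infty$. Since $|F|\le\delta^4n^2/2+n$, the conditions \eqref{hyp} hold for large $n$. Lemma \ref{reducible} and \eqref{transfer} now give, uniformly in $X$,
\[
c_d(X)\le1+\frac{1+o(1)}{(1-\gamma)^2(1-2\gamma)}\cdot\frac\beta n.
\]
Letting $\gamma\to0$ proves (ii) and (iii).
\end{proof}

\end{document}
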